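\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\ta}{\tilde\alpha}

\title[Deformation quantization by Fourier series]
{Deformation quantization for actions of $\Q_p^d$\\ by Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

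\begin{abstract}
We give a short proof of the theorem of Gayral and Jondreville which deforms a
$C^*$-algebra along an action of $\kk^{2d}$, where $\kk$ is a non-Archimedean
local field of characteristic other than $2$. The method is to expand in Fourier
series along one compact open subgroup. The regular elements are those with
rapidly decreasing coefficients, the oscillatory integral defining the product of
two coefficients collapses to a single term, and the Weyl operator of a
coefficient is a weighted shift. These three facts yield the Fr\'echet
deformation, the $C^*$-valued Calder\'on--Vaillancourt estimate with its original
constant, and the deformed $C^*$-norm.
\end{abstract}

\maketitle

{\Small{\bf Keywords:} Rieffel deformation, Local fields, Spectral subspaces,
$p$-Adic Weyl calculus}

\tableofcontents

\section{Introduction}

Rieffel's deformation \cite{Ri} of a $C^*$-algebra carrying an action of $\R^d$
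has two steps. An oscillatory integral first defines a new product on a dense
Fr\'echet subalgebra, and an estimate of Calder\'on--Vaillancourt type then
provides a $C^*$-norm for this product. Bieliavsky and Gayral \cite{BG} carried
out both steps for negatively curved K\"ahlerian Lie groups. Gayral and
Jondreville \cite{GJ} did so for $\kk^{2d}$, with $\kk$ a non-Archimedean local
field of characteristic other than $2$, starting from the $p$-adic Weyl calculus
of Haran \cite{Ha} and Bechata \cite{Be}. Their main result,
\cite[Theorems 3.19 and 4.8]{GJ}, concerns a $C^*$-algebra $A$ with a continuous
action $\alpha$ of $\kk^{2d}$ and a parameter $\theta$ in the ring of integers. It
says that the Moyal formula turns a dense subspace $A_\reg$ into a Fr\'echet
$*$-algebra $(A_\reg,\star_\theta)$, on which Weyl quantization defines a
$C^*$-norm when $\theta\neq0$. Their proof uses multiple oscillatory integrals to
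make up for the lack of a Leibniz rule, a Schur test on Wigner functions,
Bechata's scalar calculus, and approximation arguments to pass from scalar to
$A$-valued symbols.

A second line of work starts from crossed products. Kasprzak \cite{Ka} obtains a
deformed $C^*$-algebra for any locally compact Abelian group from Landstad
duality, and his construction has been widely generalized \cite{BNS,NT,BE1,BE2}.
It does not by itself give the algebra $A_\reg$ or the boundedness of the Weyl
operators: in \cite{GJ}, the two constructions are identified only after the main
result has been proved.

The purpose of this note is to prove the main result of \cite{GJ}, with the same
space, product, norm and constant, from Fourier inversion and the orthogonality of
characters alone. We restrict $\alpha$ to a suitable compact open subgroup $K$ and
write $A(P)$, $P\in\kk^{2d}$, for the spectral subspaces. Then $A_\reg$ consists
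of the rapidly decreasing Fourier series. Moreover, with the notation of Section
\ref{sec:weyl}, for $a\in A(P)$ and $b\in A(Q)$ the product and the Weyl operator
are
\begin{align*}
a\star_\theta b&=\Psi(2\theta[Q,P])\,\alpha_{-\theta Q}(a)\,\alpha_{\theta P}(b),\\
\pi_\theta(a)(\eta_X\otimes h)&=\Psi([P,X])\;\eta_{X-2\theta P}\otimes
\alpha_{X-\theta P}(a)h,
\end{align*}
where the $\eta_X$ form, up to phases, an orthonormal basis of $L^2(\kk^d)$. Once
these formulas are known, the algebraic identities follow by substitution and the
estimates by the triangle inequality.

Deforming an algebra one spectral subspace at a time is an old idea. Rieffel
observed that for actions of tori his product is a cocycle twist of the grading.
The closest precedent is the work of Abadie and Exel \cite{AE}, who twist the
grading given by a compact Abelian group by a commuting action of its dual, and so
avoid oscillatory integrals for actions of $\mathbb T^d\times\R^d$. Our product
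formula is a variant of theirs in which the dual of $K$ need not act on $A$. This
matters because $K$ has no complement in $\Q_p^{2d}$. On the analytic side, our
seminorms are $A$-valued versions of the weighted Sj\"ostrand norms \cite{Sj} that
Gr\"ochenig and Strohmer \cite{GS} studied on locally compact Abelian groups. They
use the same basis to almost diagonalize scalar Kohn--Nirenberg operators. The
$\eta_X$ are also the coherent states of \cite{Be,GJ}, and the calculation in
Lemma \ref{shift} is akin to Bechata's calculation of their Wigner functions. No
result of these papers is used in our proofs.

Section \ref{sec:weyl} fixes the notation and defines the Weyl operators. Section
\ref{sec:frechet} describes $A_\reg$ (Proposition \ref{series}) and constructs the
Fr\'echet deformation (Theorem \ref{frechet}). Section \ref{sec:cstar} proves the
Calder\'on--Vaillancourt estimate (Proposition \ref{CV}) and constructs the
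$C^*$-deformation (Theorem \ref{cstar}), which completes the proof of the main
result. Section \ref{sec:prop} is a complement: it recovers, in a few lines each,
the theorems of \cite{GJ} on deformation in stages, exactness and continuity in
$\theta$. We do not revisit the $C^*$-module and crossed product pictures of
\cite[Sections 4.2 and 4.3]{GJ}.

\section{The $p$-adic Weyl calculus}
\label{sec:weyl}

\subsection{Setting and notation}

Our normalizations are those of \cite{GJ}. The non-Archimedean local field $\kk$
has characteristic other than $2$; residue characteristic $2$ is allowed. We write
$|\cdot|$ for its module, $\CO$ for its ring of integers and $\varpi$ for a
uniformizer. Fix a non-trivial character $\Psi$ of $\kk$, put
$\CO^o:=\{\xi\in\kk:\Psi(\xi\CO)=1\}$, and take the Haar measure for which
$\Vol(\CO)\Vol(\CO^o)=1$. On $V:=\kk^d\times\kk^d$ set
$$
[(x,\xi),(x',\xi')]:=\langle x',\xi\rangle-\langle x,\xi'\rangle,\qquad
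\chi(X,Y):=\Psi(2[X,Y]),
$$
where $\langle x,\xi\rangle=\sum_ix_i\xi_i$. The bicharacter $\chi$ identifies $V$
with its dual. It satisfies $\chi(Y,X)=\overline\chi(X,Y)$ and
$\chi(tX,Y)=\chi(X,tY)$ for $t\in\kk$. The compact open $\CO$-modules
$$
L:=\CO^d\times(\CO^o)^d\quad\subset\quad K:=\tfrac12L
$$
are annihilators of each other, with $\Vol(L)=1$ and $\Vol(K)=|2|^{-2d}$. Thus
$\Gamma:=V/L$ is the dual group of $K$, and
\begin{equation}
\label{orth}
|2|^{2d}\int_K\chi(Y,X)\,dY=1_L(X),\qquad\int_L\chi(Y,X)\,dY=1_K(X).
\end{equation}
Sums over $\Gamma$ are taken over any set of representatives in $V$. The weight
used in \cite{GJ} is
$$
\mu_0(X):=\min\big\{|t|\,:\,t\in\kk,\ |t|\geq1,\ X\in tK\big\}.
$$
It is even and $K$-periodic, with $\mu_0(X+Y)\leq\mu_0(X)\mu_0(Y)$ and
$\mu_0(\theta X)\leq\mu_0(X)$ for $\theta\in\CO$. Since
$\Vol(tK)=|t|^{2d}\Vol(K)$, comparison with a geometric series gives
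$$
C:=\|\mu_0^{-2d-1}\|_1=\sum_{P\in\Gamma}\mu_0(P)^{-2d-1}<\infty .
$$

Let $\CD(V)$ be the space of locally constant functions with compact support. On
it we have the translations $\tau_Yf:=f(\cdot+Y)$, the symplectic Fourier
transform
$$
\CG f(X):=|2|^d\int_Vf(Y)\,\chi(Y,X)\,dY,\qquad\CG^2={\rm Id},
$$
and the Fourier multipliers $J_\theta:=\CG\,\mu_0(\theta\,\cdot)\,\CG$,
$\theta\in\CO$. We put $J:=J_1$. These operators extend by duality to
distributions with values in a Banach space $A$, that is, to linear maps
$\CD(V)\to A$.\footnote{The distributions of \cite{GJ} are tested on Haran's
Schwartz space. As $\CD(V)$ is dense in that space, the choice has no effect on
Definition \ref{def:reg}.}

\subsection{Weyl operators and coherent states}
\label{sec:coh}

Let $\theta\in\CO\setminus\{0\}$. For $X=(x,\xi)\in V$, define a unitary operator
on $L^2(\kk^d)$ by
$U(X)\phi(y):=\Psi(\theta^{-1}\langle\xi,y-\tfrac12x\rangle)\,\phi(y-x)$. Then
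\begin{equation}
\label{weylrel}
U(X)\,U(Y)=\Psi\big(\tfrac1{2\theta}[X,Y]\big)\,U(X+Y).
\end{equation}
With $\Sigma\phi(y):=\phi(-y)$, we also have the selfadjoint operators
$$
\Omega(Z):=U(Z)\,\Sigma\,U(Z)^*=U(2Z)\,\Sigma.
$$
Let $\eta$ be the $L^2$-normalized indicator function of $\CO^d$, and set
$$
\eta_X:=U(X)\eta,\qquad\Lambda:=\CO^d\times(\theta\CO^o)^d\subset L .
$$
Up to a constant factor, $\eta_X$ is the character
$\Psi(\theta^{-1}\langle\xi,\cdot\rangle)$ cut off to the ball $x+\CO^d$. Hence it
depends, up to a phase, only on $X+\Lambda$. By Fourier expansion on each ball,
\emph{any representatives $X$ of $V/\Lambda$ give an orthonormal basis $(\eta_X)$
of $L^2(\kk^d)$, whose linear span is $\CD(\kk^d)$}.

Scalar products are linear on the right. Since $\Omega(Z)\eta_X$ is a multiple of
$\eta_{2Z-X}$, the continuous function $Z\mapsto\langle\phi,\Omega(Z)\psi\rangle$
has compact support for $\phi,\psi\in\CD(\kk^d)$. So, given a Hilbert space $\CH$
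and a bounded continuous $F:V\to\CB(\CH)$, we may define the \emph{Weyl operator}
$\bO_\theta(F)$, as a sesquilinear form on $\CD(\kk^d)\otimes\CH$, by its matrix
coefficients
\begin{equation}
\label{weyl}
\langle\phi,\bO_\theta(F)\psi\rangle:=\big|\tfrac2\theta\big|^d
\int_V\langle\phi,\Omega(Z)\psi\rangle\,F(Z)\,dZ\ \in\CB(\CH).
\end{equation}
We write $U(X)$ also for $U(X)\otimes1$. From
$U(X)^*\Omega(Z)U(X)=\Omega(Z-X)$ we get
\begin{equation}
\label{cov}
U(X)^*\,\bO_\theta(F)\,U(X)=\bO_\theta(\tau_XF).
\end{equation}

\begin{rmk}
As $\Vol(\Lambda)=|\theta|^d$, the expansion of this form in the basis $(\eta_X)$
reads
$$
\bO_\theta(F)=|\theta|^{-2d}\int_{V\times V}|\eta_X\rangle\langle\eta_Y|\otimes
\langle\eta_X,\bO_\theta(F)\eta_Y\rangle\,dX\,dY.
$$
This is the weak integral ${\bf W}^A_\theta(F)$ through which the deformed norm is
defined in \cite{GJ}.\footnote{In \cite[Definition 4.3]{GJ} the rank one operator
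is printed with $X$ and $Y$ exchanged. The order used here is the one for which
${\bf W}^A_\theta$ extends Weyl quantization, as \cite[Corollary 4.6]{GJ}
requires.}
\end{rmk}

\section{The Fr\'echet deformation}
\label{sec:frechet}

From now on, $A$ is a $C^*$-algebra with a strongly continuous action $\alpha$ of
$V$, and $\theta\in\CO$. For $a\in A$, we denote by $\ta(a)$ the function
$X\mapsto\alpha_X(a)$.

\subsection{Regular elements and their Fourier series}

\begin{dfn}[{\cite[Definition 3.10]{GJ}}]
\label{def:reg}
An element $a\in A$ belongs to $A_\reg$ if $J^n\ta(a)\in L^\infty(V,A)$ for all
$n\in\N$. The topology of $A_\reg$ is given by the seminorms
$\fp_n(a):=\|J^n\ta(a)\|_\infty$.
\end{dfn}

For $P\in V$ and $a\in A$, put
\begin{gather*}
A(P):=\{b\in A:\alpha_Y(b)=\chi(Y,P)\,b\ \text{ for all }Y\in K\},\\
a_P:=|2|^{2d}\int_K\overline\chi(Y,P)\,\alpha_Y(a)\,dY .
\end{gather*}
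Both depend only on the class of $P$ in $\Gamma$. The spaces $A(P)$ are closed and
$\alpha$-stable, with $A(P)A(Q)\subset A(P+Q)$ and $A(P)^*=A(-P)$. The map
$a\mapsto a_P$ is a contractive projection onto $A(P)$. It commutes with $\alpha$
and, by \eqref{orth}, vanishes on $A(Q)$ when $Q\notin P+L$.

For $j\in\N$, let $K_j:=\varpi^jK$. The finite group $K/K_j$ has dual
$\Gamma_j:=\varpi^{-j}L/L$, so
\begin{equation}
\label{partial}
\sum_{P\in\Gamma_j}a_P=\frac1{\Vol(K_j)}\int_{K_j}\alpha_Y(a)\,dY.
\end{equation}
The right side tends to $a$ as $j\to\infty$. Hence the algebraic direct sum
$A^\infty:=\bigoplus_{P\in\Gamma}A(P)$ is dense in $A$.

\begin{prop}
\label{series}
An element $a\in A$ belongs to $A_\reg$ if and only if
$$
|a|_n:=\sum_{P\in\Gamma}\mu_0(P)^n\,\|a_P\|<\infty\qquad\text{for all }n\in\N.
$$
In that case $a=\sum_Pa_P$, and for all $n\in\N$,
\begin{gather}
\label{Jseries}
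J_\theta^n\,\ta(a)=\sum_{P\in\Gamma}\mu_0(\theta P)^n\,\ta(a_P),\\
\label{equiv}
\fp_n(a)\leq|a|_n\leq C\,\fp_{n+2d+1}(a).
\end{gather}
\end{prop}

\begin{proof}
Let $E_P:=|2|^{2d}\int_K\overline\chi(Y,P)\,\tau_Y\,dY$, so that
$E_P\ta(a)=\ta(a_P)$. Since $\CG\tau_Y\CG$ is multiplication by
$\overline\chi(Y,\cdot)$, \eqref{orth} shows that $\CG E_P\CG$ is multiplication
by the indicator function of $-P+L$. These cosets partition $V$ into open sets on
which $\mu_0(\theta\,\cdot)$ is constant. Therefore a distribution is determined
by its images under the $E_P$, and
$$
E_PJ^n_\theta=\mu_0(\theta P)^nE_P .
$$

If $a\in A_\reg$, this gives
$\mu_0(P)^m\|a_P\|=\|E_PJ^m\ta(a)\|_\infty\leq\fp_m(a)$ for all $m$. Taking
$m=n+2d+1$, we get $|a|_n\leq C\,\fp_{n+2d+1}(a)$.

Conversely, if $|a|_n<\infty$, the series in \eqref{Jseries} converges absolutely
in the supremum norm. The two sides of \eqref{Jseries} have the same image under
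every $E_P$, so they are equal. For $\theta=1$ we get $\fp_n(a)\leq|a|_n$, and for
$n=0$ we get $a=\sum_Pa_P$.
\end{proof}

Thus $a\mapsto(a_P)$ identifies $A_\reg$ topologically with the space of all
families $(a_P)\in\prod_\Gamma A(P)$ for which the weighted $\ell^1$-norms
$|\cdot|_n$ are finite. In particular, $A_\reg$ is a Fr\'echet space containing
$A^\infty$ as a dense subspace. The involution and the $\alpha_X$ preserve every
$|\cdot|_n$. The action on $A_\reg$ is continuous, because the orbit maps of
elements of $A^\infty$ are locally constant.

\subsection{The product of two Fourier coefficients}

\begin{dfn}[{\cite[Definition 3.18]{GJ}}]
For $a,b\in A_\reg$, and with $N:=2d+1$, set
\begin{equation}
\label{osc}
a\star_\theta b:=|2|^{2d}\int_{V\times V}\overline\chi(X,Y)\,
\frac{\big(J_\theta^N\ta(a)\big)(\theta X)\,\big(J^N\ta(b)\big)(Y)}
{\mu_0(X)^N\,\mu_0(Y)^N}\,dX\,dY .
\end{equation}
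\end{dfn}

By \eqref{Jseries} and the integrability of $\mu_0^{-N}$, this integral converges
absolutely in $A$ and can be computed term by term:
\begin{equation}
\label{termwise}
a\star_\theta b=\sum_{P,Q\in\Gamma}a_P\star_\theta b_Q .
\end{equation}

\begin{lem}
\label{collapse}
For $P,Q\in V$, $a\in A(P)$ and $b\in A(Q)$, we have
\begin{equation}
\label{prod}
a\star_\theta b=\chi(\theta Q,P)\,\alpha_{-\theta Q}(a)\,\alpha_{\theta P}(b)
\ \in A(P+Q).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Jseries}, the integrand in \eqref{osc} is
$$
g(X,Y):=\Big(\frac{\mu_0(Q)\,\mu_0(\theta P)}{\mu_0(X)\,\mu_0(Y)}\Big)^N\,
\overline\chi(X,Y)\,\alpha_{\theta X}(a)\,\alpha_Y(b).
$$
Let $(X',Y')\in L\times K$. Then $\chi(X',Y')=1$, and $X'$, $\theta X'$, $Y'$ all
lie in $K$, so
$$
g(X+X',Y+Y')=\chi(X',\theta P-Y)\,\chi(Y',X+Q)\,g(X,Y).
$$
By \eqref{orth}, $g$ has integral zero over every coset of $L\times K$ other than
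that of $(-Q,\theta P)$. On that coset, whose volume is $|2|^{-2d}$, it is
constant. Hence $a\star_\theta b=g(-Q,\theta P)$, which is \eqref{prod}.
\end{proof}

This already gives the first half of the main result, \cite[Theorem 3.19]{GJ}.

\begin{thm}
\label{frechet}
For every $\theta\in\CO$, the dense subspace $A_\reg$ of $A$ is an associative
Fr\'echet $*$-algebra for the product $\star_\theta$ and the involution of $A$,
and $\alpha$ acts on it continuously by $*$-automorphisms. Moreover
$$
|a\star_\theta b|_n\leq|a|_n\,|b|_n,\qquad a,b\in A_\reg,\ n\in\N,
$$
and $\star_0$ is the product of $A$.
\end{thm}

\begin{proof}
By \eqref{termwise} and \eqref{prod},
$$
|a\star_\theta b|_n\leq\sum_{P,Q\in\Gamma}\mu_0(P+Q)^n\,\|a_P\|\,\|b_Q\|
\leq|a|_n\,|b|_n .
$$
So $\star_\theta$ maps $A_\reg\times A_\reg$ continuously to $A_\reg$, and it is
enough to check the algebraic identities for $a\in A(P)$, $b\in A(Q)$ and
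$c\in A(R)$. By \eqref{prod}, both $(a\star_\theta b)\star_\theta c$ and
$a\star_\theta(b\star_\theta c)$ equal
$$
\chi(\theta Q,P)\,\chi(\theta R,P)\,\chi(\theta R,Q)\;
\alpha_{-\theta(Q+R)}(a)\,\alpha_{\theta(P-R)}(b)\,\alpha_{\theta(P+Q)}(c),
$$
and both $(a\star_\theta b)^*$ and $b^*\star_\theta a^*$ equal
$\chi(\theta P,Q)\,\alpha_{\theta P}(b^*)\,\alpha_{-\theta Q}(a^*)$. The same
formula gives $\alpha_X(a\star_\theta b)=\alpha_X(a)\star_\theta\alpha_X(b)$ and
$a\star_0b=ab$.
\end{proof}

\section{The $C^*$-deformation}
\label{sec:cstar}

In this section $\theta\in\CO\setminus\{0\}$, and $A\subset\CB(\CH)$ for some
Hilbert space $\CH$. We first show that the Weyl operator of a single Fourier
coefficient is a weighted shift.

\begin{lem}
\label{shift}
Let $P\in V$, and let $F:V\to\CB(\CH)$ be a bounded function with
$\tau_YF=\chi(Y,P)F$ for all $Y\in K$. Then $\bO_\theta(F)$ is a bounded operator
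of norm $\|F\|_\infty$, and for all $X\in V$ and $h\in\CH$,
\begin{equation}
\label{shiftf}
\bO_\theta(F)(\eta_X\otimes h)=\Psi([P,X])\;\eta_{X-2\theta P}\otimes
F(X-\theta P)h .
\end{equation}
\end{lem}

\begin{proof}
We begin with $X=0$. Let $Y\in V$. The function
$\langle\eta_Y,\Omega(Z)\eta\rangle=\langle\eta_Y,\eta_{2Z}\rangle$ vanishes
unless $Z=\frac12(Y+S)$ with $S=(s,\sigma)\in\Lambda$. For such $S$ we have
$U(S)\eta=\Psi(-\frac1{2\theta}\langle s,\sigma\rangle)\,\eta$ and
$\frac12S\in K$. So \eqref{weylrel} and the hypothesis on $F$ give
$$
\langle\eta_Y,\eta_{2Z}\rangle
=\Psi\big(\tfrac1{2\theta}([S,Y]-\langle s,\sigma\rangle)\big),\qquad
F(Z)=\Psi([S,P])\,F(\tfrac12Y).
$$
Write $Y+2\theta P=(r,\rho)$. As $dZ=|2|^{-2d}dS$, formula \eqref{weyl} becomes
$\langle\eta_Y,\bO_\theta(F)\eta\rangle=c(r,\rho)\,F(\frac12Y)$, where
$$
c(r,\rho):=|2\theta|^{-d}\int_\Lambda\Psi\big(\tfrac1{2\theta}
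(\langle r,\sigma\rangle-\langle s,\rho\rangle-\langle s,\sigma\rangle)\big)
\,ds\,d\sigma .
$$
The integral over $\sigma$ vanishes unless $r-s\in(2\CO)^d$, and the integral over
$s$ vanishes unless $\rho+\sigma\in(2\theta\CO^o)^d$. Hence $c$ vanishes outside
$\Lambda$, and
$$
c(0,0)=|2\theta|^{-d}\,\Vol(2\CO)^d\,\Vol(\theta\CO^o)^d=1 .
$$
Expanding in a basis $(\eta_Y)$ which contains $\eta_{-2\theta P}$, we obtain
\eqref{shiftf} for $X=0$.

For general $X$, we apply this case to $\tau_XF$ and use \eqref{cov}:
$$
\bO_\theta(F)(\eta_X\otimes h)=U(X)\,U(-2\theta P)\,\eta\otimes F(X-\theta P)h.
$$
By \eqref{weylrel}, this is \eqref{shiftf}. Finally, $L^2(\kk^d)\otimes\CH$ is the
orthogonal sum of the spaces $\eta_X\otimes\CH$, $X\in V/\Lambda$, and
$X\mapsto X-2\theta P$ permutes $V/\Lambda$. So the norm of $\bO_\theta(F)$ is
$\sup_X\|F(X-\theta P)\|$.
\end{proof}

For $a\in A_\reg$, put $\pi_\theta(a):=\bO_\theta(\ta(a))$. The upper bound below
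is the Calder\'on--Vaillancourt estimate, and the lower bound will give
injectivity.

\begin{prop}
\label{CV}
For $a\in A_\reg$, $\pi_\theta(a)$ is a bounded operator on
$L^2(\kk^d)\otimes\CH$, and
\begin{equation}
\label{sandwich}
\sup_{P\in\Gamma}\|a_P\|\ \leq\ \|\pi_\theta(a)\|\ \leq\ \sum_{P\in\Gamma}\|a_P\|
\ \leq\ \|\mu_0^{-2d-1}\|_1\,\fp_{2d+1}(a).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{shift}, $\|\pi_\theta(a_P)\|=\|a_P\|$. Since
$\ta(a)=\sum_P\ta(a_P)$ uniformly, \eqref{weyl} shows that the form
$\pi_\theta(a)$ is given by the norm convergent series $\sum_P\pi_\theta(a_P)$.
Together with \eqref{equiv}, this proves the upper bounds. By \eqref{weyl} and
\eqref{cov}, we have in the weak sense
$$
\pi_\theta(a_P)=|2|^{2d}\int_K\overline\chi(Y,P)\,U(Y)^*\,\pi_\theta(a)\,U(Y)\,dY,
$$
which proves the lower bound.
\end{proof}

We come to the second half of the main result, \cite[Theorem 4.8]{GJ}.

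\begin{thm}
\label{cstar}
For every $\theta\in\CO\setminus\{0\}$, the map
$$
\pi_\theta:(A_\reg,\star_\theta)\to\CB\big(L^2(\kk^d)\otimes\CH\big)
$$
is a continuous injective $*$-homomorphism. Hence
$\|a\|_\theta:=\|\pi_\theta(a)\|$ makes $(A_\reg,\star_\theta,*)$ a
pre-$C^*$-algebra. Its completion $A_\theta$ is the $C^*$-deformation of $A$.
\end{thm}

\begin{proof}
Continuity and injectivity follow from \eqref{sandwich}. Since the $\Omega(Z)$ are
selfadjoint, $\pi_\theta(a^*)=\pi_\theta(a)^*$. By continuity, it suffices to
check multiplicativity for $a\in A(P)$ and $b\in A(Q)$. With $R:=P+Q$, formulas
\eqref{shiftf} and \eqref{prod} give
\begin{align*}
&\pi_\theta(a)\,\pi_\theta(b)(\eta_X\otimes h)\\
&\qquad=\Psi\big([Q,X]+[P,X-2\theta Q]\big)\;\eta_{X-2\theta R}\otimes
\alpha_{X-2\theta Q-\theta P}(a)\,\alpha_{X-\theta Q}(b)h\\
&\qquad=\Psi([R,X])\;\eta_{X-2\theta R}\otimes\alpha_{X-\theta R}
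\big(\chi(\theta Q,P)\,\alpha_{-\theta Q}(a)\,\alpha_{\theta P}(b)\big)h\\
&\qquad=\pi_\theta(a\star_\theta b)(\eta_X\otimes h).\qedhere
\end{align*}
\end{proof}

\begin{rmk}
In \cite[Proposition 4.4]{GJ} the estimate is stated on the space $\CB(V,A)$ of
all symbols $F$ with $J^nF\in L^\infty(V,A)$ for every $n$. Our argument covers
this case. As in Proposition \ref{series}, we have
$\mu_0(P)^{m}\|E_PF\|_\infty\leq\|J^mF\|_\infty$ and $F=\sum_PE_PF$. Lemma
\ref{shift} then gives
$$
\|\bO_\theta(F)\|\leq\sum_{P\in\Gamma}\|E_PF\|_\infty\leq
\|\mu_0^{-2d-1}\|_1\,\|J^{2d+1}F\|_\infty .
$$
\end{rmk}

\begin{rmk}
The reduction to scalar symbols in \cite{GJ} appeals to the density of the
algebraic tensor product $\CB(V,\mathbb C)\otimes A$ in $\CB(V,A)$. We have not
used this density, and it fails when $A$ is infinite dimensional. Indeed, a bounded
$K$-periodic function is fixed by $J$, and if its range is not relatively compact
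it is not a uniform limit of finite tensors.
\end{rmk}

\section{Properties of the deformed algebra}
\label{sec:prop}

We now allow $\theta=0$, in which case $\|\cdot\|_\theta$ denotes the norm of $A$
and $A_\theta=A$. The bounds \eqref{sandwich} hold for this norm too. By
\eqref{partial}, the fixed point algebra of $K_j$ is the finite sum
$A^{K_j}=\bigoplus_{P\in\Gamma_j}A(P)$.

\begin{prop}
\label{limit}
Let $\theta\in\CO$.
\begin{enumerate}
\item[(i)] Each $(A^{K_j},\star_\theta,\|\cdot\|_\theta)$ is a $C^*$-algebra, and
$A_\theta$ is their inductive limit.
\item[(ii)] The action $\alpha$ extends to a continuous action on $A_\theta$, and
$A_\theta(P)=A(P)$ isometrically for all $P$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\theta\neq0$.

(i) By \eqref{prod}, $A^{K_j}$ is a $*$-subalgebra for $\star_\theta$. It is closed
in $A$. As $\Gamma_j$ is finite, \eqref{sandwich} makes $\|\cdot\|_\theta$
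equivalent to $\|\cdot\|$ on it, so it is complete. The union of the $A^{K_j}$ is
$A^\infty$, which is dense in $A_\theta$.

(ii) We argue as in \cite[Section 4]{AE}. By \eqref{cov}, each $\alpha_X$ is
isometric for $\|\cdot\|_\theta$. The extended action is continuous because it is
so on $A^\infty$. The continuous projection of $A_\theta$ onto $A_\theta(P)$ maps
the dense subspace $A^\infty$ onto $A(P)$. On $A(P)$ the two norms agree by
\eqref{sandwich}, so $A(P)$ is closed in $A_\theta$ and equals $A_\theta(P)$.
\end{proof}

The norm of a $C^*$-algebra is determined by its $*$-algebra structure. So (i)
shows that $\|\cdot\|_\theta$ is determined by \eqref{prod} and does not depend on
$\CH$. It also gives Theorems 5.5, 5.6 and 5.7 of \cite{GJ}, as follows.

\begin{cor}
For $\theta,\theta'\in\CO$, we have $(A_\theta)_\reg=A_\reg$ and
$(A_\theta)_{\theta'}\simeq A_{\theta+\theta'}$.
\end{cor}

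\begin{proof}
The first equality follows from Propositions \ref{series} and \ref{limit} (ii).
For $a\in A(P)$ and $b\in A(Q)$, \eqref{prod} gives
$$
\chi(\theta'Q,P)\;\alpha_{-\theta'Q}(a)\star_\theta\alpha_{\theta'P}(b)
=a\star_{\theta+\theta'}b .
$$
So $(A_\theta)_{\theta'}$ and $A_{\theta+\theta'}$ are inductive limits of the same
$C^*$-algebras.
\end{proof}

\begin{cor}
If $I$ is an $\alpha$-invariant closed ideal of $A$, then the sequence
$0\to I_\theta\to A_\theta\to(A/I)_\theta\to0$ is exact.
\end{cor}

\begin{proof}
Averaging over $K_j$ shows that $0\to I^{K_j}\to A^{K_j}\to(A/I)^{K_j}\to0$ is
exact. By \eqref{prod}, its arrows are $*$-homomorphisms for $\star_\theta$.
Inductive limits of $C^*$-algebras preserve short exact sequences.
\end{proof}

Continuity is stated in \cite{GJ} along the maps $\theta\mapsto\gamma\theta^2$,
$\gamma\in\CO$. For a general continuity theorem in the crossed product setting,
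see \cite[Theorem 1.2]{BE1}. Here continuity comes from the stronger fact that the
deformation of $A^{K_j}$ is locally constant in $\theta$.

\begin{cor}
On $A^{K_j}$, the product $\star_\theta$ and the norm $\|\cdot\|_\theta$ depend
only on $\theta$ modulo $\varpi^{2j}\CO$. The family $(A_\theta)_{\theta\in\CO}$
is a continuous field of $C^*$-algebras, in which the elements of $A_\reg$ are
continuous sections.
\end{cor}

\begin{proof}
Let $t\in\varpi^{2j}\CO$ and $P,Q\in\varpi^{-j}L$. Then $tP,tQ\in K_j$ and
$\chi(tQ,P)=1$. By \eqref{prod}, $\star_{\theta+t}=\star_\theta$ on $A^{K_j}$, and
so the norms agree as well. Hence the locally constant maps $\CO\to A^\infty$ form
a $*$-algebra of sections, with locally constant norms and with dense values in
each fibre. They therefore generate a continuous field. By \eqref{sandwich}, the
Fourier series of an element of $A_\reg$ converges to it in $\|\cdot\|_\theta$
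uniformly in $\theta$, so this element is a continuous section.
\end{proof}

\end{document}
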